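\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\lk}{\mathrm{lk}}

\title{Detecting hyperbolicity using a single retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wilton and Zalesskii that a closed, orientable, aspherical 3-manifold is hyperbolic precisely when $\wh{\Z}^2$ does not embed in the profinite completion of its fundamental group. The proof is an induction on the number of generators of a right-angled Artin group, and needs no malnormal hierarchy or profinite malnormality theorem. The same induction gives their Tits alternative for hyperbolic virtually special groups and for cusped hyperbolic 3-manifolds. From this we deduce the Tits alternative for all compact, orientable 3-manifolds.
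\end{abstract}

By the Hyperbolization theorem, a closed, orientable, aspherical 3-manifold fails to be hyperbolic exactly when its fundamental group contains $\Z^2$. Wilton and Zalesskii showed that this obstruction can be read off from the finite quotients of the group \cite[Theorem A]{WZ17}. The purpose of this paper is to give a simple proof of their result.

\begin{letterthm}[Wilton--Zalesskii]\label{thm:A}
A closed, orientable, aspherical 3-manifold $M$ is hyperbolic if and only if $\wh{\pi_1M}$ has no subgroup isomorphic to $\wh{\Z}^2$.
\end{letterthm}

The difficulty is that commuting elements of a profinite completion need not come from commuting elements of the group. The proof in \cite{WZ17} starts from Agol's theorem that closed hyperbolic 3-manifold groups are virtually special. It passes to a malnormal quasiconvex hierarchy, and shows that malnormality survives in the completion by means of the Haglund--Wise theorem on trivial wall projections \cite[Corollary 5.8]{HW12}. The later treatments known to us, such as \cite{Zal22} and \cite{LZ26}, rely on the same malnormality results.

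We also start from Agol's theorem, but we take from it only the fact that a finite-index subgroup of $\pi_1M$ is a virtual retract of a right-angled Artin group. The rest is the following statement. Subgroups of profinite groups are always closed, and we call a profinite group \emph{small} if it has no non-abelian free pro-$p$ subgroup for any prime $p$.

\begin{letterthm}\label{thm:B}
Let $G$ be a virtual retract of a right-angled Artin group, and suppose that non-trivial elements of $G$ have abelian centralizers in $G$. Let $H\leq\wh{G}$ either have non-trivial centre or be small. Then $H$ is projective, or is conjugate into the closure of a virtually abelian subgroup of $G$.
\end{letterthm}

Theorem \ref{thm:A} follows at once. We also recover the two Tits alternatives of \cite[Theorems C and D]{WZ17}. For a set of primes $\pi$, write $\Z_\pi=\prod_{p\in\pi}\Z_p$.

\begin{letterthm}[Wilton--Zalesskii]\label{thm:C}
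Let $M$ be a compact, orientable 3-manifold and let $H\leq\wh{\pi_1M}$ be small. Then either
\begin{enumerate}
\item $H$ is conjugate into the closure of a virtually soluble subgroup of $\pi_1M$; or
\item $H\cong(\Z_\sigma\times\Z_\pi)\rtimes C$ for some sets of primes $\sigma,\pi$ and some procyclic group $C$.
\end{enumerate}
\end{letterthm}

The statement in \cite{WZ17} does not assume orientability, and asks that $\sigma\cap\pi=\varnothing$. Remarks \ref{rem:disjoint} and \ref{rem:orientable} show that both corrections are necessary. If $M$ is non-orientable then Theorem \ref{thm:C} applies to a subgroup of index at most two in $H$.

\begin{letterthm}[Wilton--Zalesskii]\label{thm:D}
If $G$ is hyperbolic and virtually special, then every small subgroup $H\leq\wh{G}$ has an open subgroup of the form $\Z_\pi\rtimes\Z_\rho$ with $\pi\cap\rho=\varnothing$. If $G$ is torsion-free then $H$ itself has this form.
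\end{letterthm}

The results of \cite{WZ17} on recognizing Seifert fibred manifolds, on one-relator groups and on pro-$p$ subgroups are not considered here, nor is their general malnormality theorem.

\medskip

Here is the idea of the proof of Theorem \ref{thm:A}. Let $K$ have finite index in a right-angled Artin group $A$, let $f:K\to G$ be a retraction onto a closed hyperbolic 3-manifold group, and suppose that $\wh{\Z}^2\cong H\leq\wh{G}$. We forget that $f$ is a retraction, and remember only that $\hat f$ is injective on $H$. If $H$ is conjugate into the closure of a subgroup generated by fewer of the generators of $A$, we restrict $f$ to that subgroup. If not, two standard facts about profinite trees show that $A$ is a direct product. Since centralizers in $G$ are cyclic, $f$ must kill the intersection of $K$ with one of the factors, and we project to the other. Either way the number of generators drops, and this cannot go on for ever.

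The step that produces a direct product is a profinite relative of Servatius' centralizer theorem \cite{Ser89}. It is close to work of Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}, who describe centralizers and small subgroups of $\wh{A}$ using supports and the same trees; we prove directly the little that we need. Since $\wh{A}$ usually contains $\wh{\Z}^2$, such a description does not by itself give Theorem \ref{thm:A}. What we add is the induction over arbitrary homomorphisms $f$, in Theorem \ref{thm:induction}.

Sections \ref{sec:retracts} and \ref{sec:trees} record the results that we quote. Theorem \ref{thm:B} is proved in Section \ref{sec:raag}, and Theorems \ref{thm:A} and \ref{thm:D} in Section \ref{sec:hyperbolic}. Section \ref{sec:3M} is needed only for Theorem \ref{thm:C}. It follows the division into cases used in \cite{WZ17}, but Theorem \ref{thm:B} replaces the hierarchy, the Malnormal Special Quotient Theorem and the Groves--Manning theorem used there for cusped manifolds.

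\section{Virtual retracts of right-angled Artin groups}\label{sec:retracts}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The \emph{right-angled Artin group} $A=A(\Gamma)$ is generated by $V$, subject to the relations that adjacent vertices commute. It is residually finite. For $S\subseteq V$, the subgroup $A_S=\langle S\rangle$ is the right-angled Artin group of the subgraph spanned by $S$, and killing the other generators defines a retraction $r_S:A\to A_S$. We may therefore identify $\wh{A}_S$ with the closure of $A_S$ in $\wh{A}$.

The set of neighbours of $v$ is denoted by $\lk(v)$. We call $\Gamma$ a \emph{join} if $V=S\sqcup T$, where $S$ and $T$ are non-empty and every vertex of $S$ is adjacent to every vertex of $T$. In that case $A=A_S\times A_T$.

A \emph{virtual retract} of $A$ is a retract of a finite-index subgroup of $A$. Finite-index subgroups of virtual retracts are again virtual retracts. A group is \emph{virtually special} if it is virtually the fundamental group of a compact special cube complex. No cube complexes will appear after the next statement.

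\begin{theorem}[Agol \cite{Agol}, Wise \cite{Wise}, Haglund--Wise \cite{HW08}]\label{thm:special}
Fundamental groups of finite-volume hyperbolic 3-manifolds are virtually special. Every virtually special group has a finite-index normal subgroup that is a virtual retract of a right-angled Artin group.
\end{theorem}

The following consequence of cohomological goodness is not needed for Theorem \ref{thm:A}.

\begin{proposition}[{\cite[Lemma 3.3 and Proposition 3.8]{MZ16}}]\label{prop:tf}
If a torsion-free group $G$ has a finite-index subgroup that is a virtual retract of a right-angled Artin group, then $\wh{G}$ is torsion-free.
\end{proposition}

Finally, Hamilton proved that abelian subgroups of Haken 3-manifold groups are separable \cite{Ham}. A compact, orientable, irreducible 3-manifold whose group contains $\Z^2$ has a finite Haken cover, so we have the following.

\begin{theorem}[Hamilton]\label{thm:Hamilton}
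If $M$ is a compact, orientable, irreducible 3-manifold, then the closure in $\wh{\pi_1M}$ of any subgroup $\Z^2\leq\pi_1M$ is $\wh{\Z}^2$.
\end{theorem}

\section{Profinite trees}\label{sec:trees}

Our references are \cite{RZ} for profinite groups and \cite{Ribes} for profinite trees. A profinite group is \emph{projective} if every extension of it splits or, equivalently, if its Sylow subgroups are free pro-$p$. Thus torsion-free procyclic groups are projective, and $\wh{\Z}^2$ is not.

A decomposition of a group $G$ as a finite graph of groups is \emph{efficient} if $G$ is residually finite and all finite-index subgroups of vertex and edge groups are separable in $G$. Then $\wh{G}$ acts on a \emph{standard profinite tree}, whose vertices and edges are the cosets of the completions of the vertex and edge groups \cite[Chapter 6]{Ribes}.

\begin{theorem}[{Zalesskii--Mel'nikov \cite{ZM}; see \cite[\S4.1]{Ribes}}]\label{thm:trees}
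Let a profinite group $H$ act on a profinite tree.
\begin{enumerate}
\item If all vertex stabilizers are trivial then $H$ is projective.
\item The fixed set of $H$ is empty or a subtree. In particular, if $H$ fixes two distinct vertices then it fixes an edge.
\item If $H$ is finite then it fixes a vertex.
\end{enumerate}
\end{theorem}

For Theorem \ref{thm:A}, items 1 and 2 suffice. The remaining facts in this section are used for the Tits alternatives.

\begin{theorem}[{Zalesskii \cite{Zal90}; see \cite[Theorem 4.2.11]{Ribes}}]\label{thm:small}
Let a small profinite group $H$ act on a profinite tree without fixing a vertex. Then some normal subgroup $N$ of $H$ fixes an edge and has quotient $H/N\cong\Z_\pi\rtimes C$, with $C$ procyclic. If $H/N$ is torsion-free then it is projective.
\end{theorem}

\begin{lemma}\label{lem:projective}
A torsion-free profinite group with a projective open subgroup is projective. A small projective group has the form $\Z_\pi\rtimes\Z_\rho$, with $\pi\cap\rho=\varnothing$ and $2\notin\pi$.
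\end{lemma}
\begin{proof}
The first assertion is Serre's theorem \cite[Theorem 7.3.7]{RZ}. A small projective group is torsion-free, and its Sylow subgroups are procyclic. By the H\"older--Burnside--Zassenhaus theorem, applied to its finite quotients, its commutator subgroup and abelianization are procyclic of coprime orders. The extension therefore splits. Since $\mathrm{Aut}(\Z_2)$ is pro-$2$, we may move the prime $2$ from $\pi$ to $\rho$ if necessary.
\end{proof}

\section{Profinite right-angled Artin groups}\label{sec:raag}

In this section we prove Theorem \ref{thm:B}. For each $v\in V$, the group $A$ is an HNN extension of $A_{V\smallsetminus v}$ over $A_{\lk(v)}$. Both subgroups are retracts, so the splitting is efficient. Hence $\wh{A}$ acts on a profinite tree $X_v$, with vertex stabilizers conjugate to $\wh{A}_{V\smallsetminus v}$ and edge stabilizers conjugate to $\wh{A}_{\lk(v)}$.

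Call a subgroup of $\wh{A}$ \emph{full} if it is not conjugate into $\wh{A}_S$ for any $S\neq V$. Equivalently, it fixes no vertex of any $X_v$. We write $H^g=g^{-1}Hg$.

\begin{lemma}\label{lem:join}
If a full subgroup $H\leq\wh{A}$ has a non-trivial normal subgroup $N$ that is not full, then $\Gamma$ is a join.
\end{lemma}
\begin{proof}
Choose $S$ minimal such that $N$ is conjugate into $\wh{A}_S$. Then $\varnothing\neq S\neq V$, and after conjugating we have $N\leq\wh{A}_S$.

Let $v\notin S$. Then $N$ fixes a vertex $x$ of $X_v$. Some $h\in H$ moves $x$, and $N$ also fixes $hx$, so $N$ fixes an edge by Theorem \ref{thm:trees}(2). That is, $N^g\leq\wh{A}_{\lk(v)}$ for some $g\in\wh{A}$. Applying $\hat r_S$ gives
\[
N^{\hat r_S(g)}\leq\wh{A}_{S\cap\lk(v)}~,
\]
so $S\subseteq\lk(v)$ by minimality. Thus $\Gamma$ is the join of $S$ and $V\smallsetminus S$.
\end{proof}

\begin{proposition}\label{prop:join}
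Let $H\leq\wh{A}$ be full and not projective. If $H$ has non-trivial centre or is small, then $\Gamma$ is a join.
\end{proposition}
\begin{proof}
Fix $v\in V$, and suppose first that $z\neq1$ is central in $H$. By Theorem \ref{thm:trees}(1), some $h\neq 1$ in $H$ fixes a vertex of $X_v$, so $\overline{\langle h\rangle}$ is not full. If $\overline{\langle z\rangle}$ is full, apply Lemma \ref{lem:join} to $\overline{\langle h\rangle}\lhd\overline{\langle h,z\rangle}$. If it is not, apply the lemma to $\overline{\langle z\rangle}\lhd H$.

If $H$ is small, Theorem \ref{thm:small} gives a normal subgroup $N$ that fixes an edge of $X_v$, and so is not full. Since $H$ is torsion-free (Proposition \ref{prop:tf}) and not projective, $N\neq1$. Again Lemma \ref{lem:join} applies.
\end{proof}

We now come to the induction.

\begin{theorem}\label{thm:induction}
Let $G$ be any group whose non-trivial elements have abelian centralizers. Let $K$ have finite index in $A$, and let $f:K\to G$ be a homomorphism. Suppose that $H\leq\wh{K}$ is not projective, and has non-trivial centre or is small. If $\hat f$ is injective on $H$, then $\hat f(H)$ is conjugate in $\wh{G}$ into the closure of a virtually abelian subgroup of $G$.
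\end{theorem}
\begin{proof}
We induct on $|V|$. If $V$ is empty then there is no such $H$.

Suppose that $H$ is not full, say $H^g\leq\wh{A}_S$ with $S\neq V$. As $\wh{K}$ is open in $\wh{A}$, we can write $g=ka$ with $k\in\wh{K}$ and $a\in A$. Put
\[
K'=K^a\cap A_S~,\qquad f':K'\to G~,\quad f'(x)=f(axa^{-1})~.
\]
The open subgroup $\wh{K}^a\cap\wh{A}_S$ of $\wh{A}_S$ meets $A_S$ in $K'$, so it equals $\wh{K'}$. It contains $H^g$, and $\hat f'(h^g)=\hat f(h)^{\hat f(k)}$ for all $h\in H$. The inductive hypothesis, applied to $f'$ and $H^g$, gives the result.

Suppose instead that $H$ is full. By Proposition \ref{prop:join}, $A=A_S\times A_T$ with $S,T\neq V$. The subgroups $G_S=f(K\cap A_S)$ and $G_T=f(K\cap A_T)$ commute, and their product has finite index in $f(K)$. If both are non-trivial then both are abelian, because each centralizes a non-trivial element. Then $f(K)$ is virtually abelian, and its closure contains $\hat f(H)$.

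Otherwise, say $G_T=1$. Then $f=f'\circ r_S|_K$ for a homomorphism $f'$ defined on the finite-index subgroup $K'=r_S(K)$ of $A_S$. Since $\hat f$ is injective on $H$, the subgroup $H'=\hat r_S(H)$ of $\wh{K'}$ is isomorphic to $H$, and $\hat f'$ is injective on $H'$. As $\hat f'(H')=\hat f(H)$, the inductive hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f:K\to G$ be a retraction, with $K$ of finite index in $A$. Then $\wh{G}$ embeds in $\wh{K}$, and $\hat f$ is the identity on it. Apply Theorem \ref{thm:induction}.
\end{proof}

\section{Hyperbolic manifolds and groups}\label{sec:hyperbolic}

In a torsion-free hyperbolic group, such as the group of a closed hyperbolic 3-manifold, centralizers of non-trivial elements are cyclic, and so are virtually abelian subgroups.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M$ be hyperbolic, and let $G\leq\pi_1M$ be the finite-index subgroup given by Theorem \ref{thm:special}. Suppose that $\wh{\Z}^2$ embeds in $\wh{\pi_1M}$. (Such an embedding is automatically continuous, as finite-index subgroups of $\wh{\Z}^2$ are open.) Its image meets $\wh{G}$ in a subgroup $H\cong\wh{\Z}^2$. By Theorem \ref{thm:B}, $H$ is projective or procyclic, and it is neither.

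For the converse we argue as in \cite{WZ17}. If $M$ is not hyperbolic then $\pi_1M$ contains $\Z^2$ by the Hyperbolization theorem (see \cite{AFW}), and its closure is $\wh{\Z}^2$ by Theorem \ref{thm:Hamilton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $G_0\leq G$ be given by Theorem \ref{thm:special}. By Theorem \ref{thm:B}, $H\cap\wh{G}_0$ is projective or procyclic. It is torsion-free by Proposition \ref{prop:tf}, so it is projective in both cases. If $G$ is torsion-free then so is $H$, which is then projective too. Lemma \ref{lem:projective} gives the required form.
\end{proof}

\section{3-manifold groups}\label{sec:3M}

This section deduces Theorem \ref{thm:C}. Manifolds are connected and, until the final remark, orientable. We write $\Pi=\pi_1M$, and refer to \cite{AFW} for standard 3-manifold topology.

\subsection{Cusped hyperbolic 3-manifolds}

Let $M$ be a finite-volume hyperbolic 3-manifold with cusp subgroups $P_1,\ldots,P_n$, and put $\mathcal{E}=\bigsqcup_i\wh{\Pi}/\overline{P}_i$. If $G\leq\Pi$ has finite index, then the $\wh{G}$-orbits in $\mathcal{E}$ correspond to the cusps of the associated cover, and the stabilizers are the conjugates of the closures of its cusp subgroups. Two distinct points of $\mathcal{E}$ lie in distinct $\wh{G}$-orbits once $G$ is deep enough.

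The next statement is \cite[Lemma 4.5]{WZ17}. We borrow the use of Dehn filling from the proof given there, while Theorem \ref{thm:B} takes the place of congruence quotients.

\begin{lemma}\label{lem:cusps}
A non-trivial element of $\wh{\Pi}$ fixes at most one point of $\mathcal{E}$.
\end{lemma}
\begin{proof}
Suppose that $z\neq1$ fixes two points. Choose $G$ as in Theorem \ref{thm:special}, deep enough that they correspond to distinct cusps of the cover. Since $z$ has infinite order, we may replace it by a power lying in $\wh{G}$. The centralizer of $z$ in $\wh{G}$ then contains conjugates of $\overline{P}$ and $\overline{Q}$, where $P$ and $Q$ are non-conjugate cusp subgroups of $G$. By Theorem \ref{thm:Hamilton} it is neither projective nor procyclic. Non-cyclic virtually abelian subgroups of $G$ are peripheral, so by Theorem \ref{thm:B} the centralizer is conjugate into $\overline{R}$, for some cusp subgroup $R$ of $G$.

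We may assume that $P$ is not conjugate to $R$ in $G$. By Thurston's hyperbolic Dehn surgery theorem, we can fill the cusp of $R$ alone to obtain a hyperbolic manifold. In its group, the image of $R$ is cyclic and the image of $P$ is still a cusp subgroup. So $\wh{\Z}^2$ embeds in a procyclic group, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cusped}
Let $M$ be a cusped hyperbolic 3-manifold. A small subgroup $H\leq\wh{\Pi}$ is projective or is conjugate into the closure of a cusp subgroup.
\end{theorem}
\begin{proof}
Take $G\lhd\Pi$ as in Theorem \ref{thm:special}, and let $H_0=H\cap\wh{G}$. If $H_0$ is projective then so is $H$, by Proposition \ref{prop:tf} and Lemma \ref{lem:projective}. Otherwise $H_0$ fixes a point of $\mathcal{E}$, by Theorem \ref{thm:B}. This point is unique by Lemma \ref{lem:cusps}, so $H$ fixes it.
\end{proof}

\subsection{Seifert fibred 3-manifolds}

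The only complication here is torsion in the base orbifold, which is handled by the following lemma.

\begin{lemma}\label{lem:torsion}
Let $L$ be a small profinite group with a projective open subgroup. Suppose that $L$ has non-trivial torsion elements, and that they all have finite centralizers. Then $L$ has a torsion-free, procyclic, open normal subgroup $F$ such that every element of $L\smallsetminus F$ has finite order.
\end{lemma}
\begin{proof}
If $L$ is finite, take $F=1$. Otherwise, Lemma \ref{lem:projective} shows that $L$ has an infinite abelian normal subgroup. Enlarge this to a maximal one, $F$. The centralizer $C$ of $F$ is torsion-free, so by Lemma \ref{lem:projective} it is metabelian with procyclic Sylow subgroups. Maximality gives $[C,C]\leq F$. So $C$ is nilpotent, hence procyclic, and $C=F$. It follows that $L/F$ embeds in the abelian group $\mathrm{Aut}(F)$.

An element $t$ of finite order $n>1$ fixes no non-trivial element of $F$. Writing $F$ additively, we deduce that
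\begin{equation}\label{eq:norm}
1+t+\cdots+t^{n-1}=0\quad\text{on }F~.
\end{equation}
Hence every element of the coset $tF$ has finite order, and $nF\subseteq(t-1)F$. All conjugates of $t$ lie in this coset, and its orbits under conjugation by $F$ are the cosets of $(t-1)F$. Therefore
\[
|L:FC_L(t)|\leq|F:(t-1)F|<\infty~,
\]
and $F$ is open.

If $F$ has no factor $\Z_2$, then $t$ acts on each factor $\Z_p$ by a root of unity not congruent to $1$ modulo $p$. Thus $(t-1)F=F$ and $L=FC_L(t)$. Every non-trivial coset of $F$ contains a torsion element, and so consists of torsion elements.

If $F$ has a factor $\Z_2$, then $L$ acts on it by $\pm1$. Suppose that $x$ inverts it, as $t$ does. The $2$-part of $x$ also inverts $\Z_2$ and has a power in $\Z_2$, so it is a non-trivial torsion element. Since $x$ centralizes it, $x$ has finite order. Now $x^2$ centralizes $\Z_2$, so $x^2=1$, and by (\ref{eq:norm}) $x$ inverts $F$. Thus all such $x$ lie in $tF$, and $L=F\cup tF$.
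\end{proof}

\begin{proposition}\label{prop:Seifert}
If $M$ is compact and Seifert fibred, and $\Pi$ is not virtually soluble, then every small $H\leq\wh{\Pi}$ has the form $(\Z_\sigma\times\Z_\pi)\rtimes\Z_\rho$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the group of the base orbifold, which is hyperbolic with only cone singularities. Both $\Delta$ and $\Pi$ are good in the sense of Serre \cite{GJZ}, so $\wh{\Pi}$ is torsion-free and there is an exact sequence
\[
1\to\wh{\Z}\to\wh{\Pi}\to\wh{\Delta}\to1~,
\]
in which $\wh{\Pi}$ acts on $\wh{\Z}$ by $\pm1$. In the completion of a good, residually finite group of finite virtual cohomological dimension, each subgroup of prime order is conjugate into the discrete group, and its centralizer is then the closure of the discrete centralizer \cite{BZ}. Rotations have finite centralizers in $\Delta$, so non-trivial torsion elements of $\wh{\Delta}$ have finite centralizers.

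Put $Z=H\cap\wh{\Z}$ and $L=H/Z$. Free pro-$p$ subgroups of $L$ lift to $H$, so $L$ is small. By Theorem \ref{thm:D}, it has a projective open subgroup. If $L$ is torsion-free then it is projective, and $L\cong\Z_\pi\rtimes\Z_\rho$ with $2\notin\pi$. The extension splits and $\Z_\pi$ centralizes $Z$, so $H\cong(Z\times\Z_\pi)\rtimes\Z_\rho$.

Otherwise, let $F$ be as in Lemma \ref{lem:torsion}, of index $m$. A lift of a non-trivial torsion element of $L$ has a non-trivial power in $Z$, and so centralizes $Z$. Such elements generate $L$, so $Z$ is central and the preimage $\widetilde{F}\leq H$ of $F$ is abelian. The image of the transfer $\tau:H\to\widetilde{F}$ is central in $H$. It therefore lies in $Z$, as $F$ meets the centre of $L$ trivially. Since $\tau(z)=z^m$ for $z\in Z$, the torsion-free group $\ker\tau$ embeds in $L$, and hence in $F$. So the kernel and image of $\tau$ are both torsion-free procyclic, and $H\cong\ker\tau\rtimes\tau(H)$.
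\end{proof}

\subsection{Irreducible 3-manifolds}

Let $M$ be closed and irreducible, with non-trivial JSJ decomposition, and suppose that $\Pi$ is not virtually soluble. The decomposition is efficient \cite[Theorem A]{WZ10}; let $X$ be its standard profinite tree. We need the following form of the acylindricity results of \cite{WZ10} and \cite{HWZ}.

\begin{lemma}\label{lem:JSJ}
If $H\leq\wh{\Pi}$ has a non-trivial normal subgroup $N$ that fixes an edge of $X$, then $H$ fixes a vertex.
\end{lemma}
\begin{proof}
We may pass to a finite cover of $M$. Indeed, the JSJ tori lift to those of the cover, up to isotopy \cite[\S1.9]{AFW}; the group $N$ is infinite; and if an open subgroup of $H$ fixes a vertex then so does $H$, by items 2 and 3 of Theorem \ref{thm:trees}. After unwrapping the twisted $I$-bundles over the Klein bottle and taking a further double cover, we may thus assume that all Seifert pieces have hyperbolic base and that the dual graph is bipartite. Colour its vertices $0$ and $1$, and let $d_i(e)$ be the endpoint of colour $i$ of an edge $e$ of $X$.

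For a vertex $x$ of $X$, let $Z_x$ be the closure of the regular fibre subgroup in the stabilizer of $x$ if the piece is Seifert fibred, and let $Z_x=1$ if it is hyperbolic. We claim that:
\begin{enumerate}
\item[(a)] an element that fixes two distinct edges at $x$ lies in $Z_x$;
\item[(b)] if $x$ and $y$ are adjacent then $Z_x\cap Z_y=1$.
\end{enumerate}
Claim (b) holds because adjacent fibres are independent in the common torus. For a hyperbolic piece, (a) is Lemma \ref{lem:cusps}. For a Seifert piece, work modulo $Z_x$, where the edge stabilizers become conjugates of the closures $\wh{\Z}$ of the boundary subgroups of the base. In some finite cover of the base, which is an orientable surface with at least three boundary components, the two edges correspond to distinct components. Their classes belong to a basis of the first homology, so the two copies of $\wh{\Z}$ intersect trivially. This proves (a).

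Let $D$ be the subtree fixed by $N$. It is $H$-invariant, and its set of edges $E$ is compact and non-empty. Every vertex of $D$ lies on an edge of $D$, since otherwise a clopen set of vertices missing $d_0(E)\cup d_1(E)$ would disconnect $D$. The sets
\[
E_i=\{e\in E\mid N\leq Z_{d_i(e)}\}\qquad(i=0,1)
\]
are closed, and are disjoint by (b). Choose a clopen $U\subseteq E$ that contains $E_0$ and misses $E_1$, and define $\phi=d_0$ on $U$ and $\phi=d_1$ on $E\smallsetminus U$.

If two distinct edges of $D$ share a vertex of colour $i$, then both lie in $E_i$ by (a), so $\phi$ agrees on them. Hence $\phi$ extends to a map on $D$ that takes the same value on each edge and its endpoints. The extension is continuous by compactness, and so constant because $D$ is connected. Its value is the only vertex of its colour in $D$, and $H$ fixes this vertex.
\end{proof}

\begin{proposition}\label{prop:irreducible}
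Theorem \ref{thm:C} holds if $M$ is closed and irreducible.
\end{proposition}
\begin{proof}
We may assume that $\Pi$ is not virtually soluble. If the JSJ decomposition is trivial, then $M$ is hyperbolic or Seifert fibred, and Theorem \ref{thm:D} or Proposition \ref{prop:Seifert} applies. Otherwise consider the action of $H$ on $X$. If $H$ fixes a vertex, it is conjugate into the completion of the group of a piece. That group is virtually soluble or is covered by Theorem \ref{thm:cusped} or Proposition \ref{prop:Seifert}. If $H$ fixes no vertex, the subgroup $N$ of Theorem \ref{thm:small} is trivial by Lemma \ref{lem:JSJ}, and $H\cong\Z_\pi\rtimes C$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A manifold with boundary is a retract of its double, and both alternatives of the theorem pass to retracts. So let $M$ be closed. By the Kneser--Milnor theorem, $\Pi$ is a free product of copies of $\Z$ and groups of closed, irreducible manifolds. If $H$ fixes a vertex of the corresponding profinite tree, then it is procyclic or Proposition \ref{prop:irreducible} applies. If not, then $H\cong\Z_\pi\rtimes C$ by Theorem \ref{thm:small}, because edge stabilizers are trivial.
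\end{proof}

We finish with the two examples promised after Theorem \ref{thm:C}.

\begin{remark}\label{rem:disjoint}
One cannot require $\sigma\cap\pi=\varnothing$. Let $F$ be free on $a,b$, and let $\Pi=\Z\rtimes F$, where $a$ inverts $\Z$ and $b$ centralizes it. This is the group of an orientable 3-manifold, a circle bundle over a non-orientable surface. Let $L=\Z_3\rtimes\Z_2$, with the action by inversion. Sending $b$ and $a$ to generators of $\Z_3$ and $\Z_2$ gives an epimorphism $\wh{F}\to L$, which splits because $L$ is projective. So $\wh{\Pi}$ contains $H=\Z_3\rtimes L\cong\Z_3^2\rtimes\Z_2$, again with the action by inversion. This group needs three generators. On the other hand, virtually soluble subgroups of $\Pi$ are metacyclic, so the groups in item 1 need at most two. So do the groups in item 2 with $\sigma\cap\pi=\varnothing$.
\end{remark}

\begin{remark}\label{rem:orientable}
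One cannot drop orientability. Take $(D^2\times S^1)/\pm1$ with neighbourhoods of its two cone points removed, a solid torus with a fibre of multiplicity two, and the product of a pair of pants with a circle. Gluing these along vertical annuli gives a compact 3-manifold with
\[
\Pi=\langle a,s,t_1,t_2\mid a^2,\ (as^2)^2,\ [t_1,s^2],\ [t_2,s^2]\rangle~.
\]
The retract $W=\langle a,s\rangle$ is the wallpaper group $pgg$. Its point group is not cyclic, so $\wh{W}$ is not abelian-by-procyclic. Choose $\lambda\in\wh{\Z}\smallsetminus\Z$ and put $g=t_1t_2^\lambda$. Since $g$ commutes with $s^2$ and is killed by the retraction, $H=\overline{\langle a,s^g\rangle}$ is isomorphic to $\wh{W}$, and item 2 fails.

Now map $\Pi$ to $\Z^2\rtimes\{\pm1\}$, sending $a,s$ to $-1$ and $t_1,t_2$ to the standard basis. The map factors through the virtually free group $\Pi/\langle s^2\rangle$, so virtually soluble subgroups have virtually cyclic images. But $as^g$ maps to $\pm(2,2\lambda)$, no non-zero integer multiple of which lies in the closure of a cyclic subgroup of $\Z^2$. So item 1 fails as well.
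\end{remark}

\end{document}
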